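\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\title[A greedy proof of Cantor-Bernstein for spanning trees]{A greedy proof of the Cantor-Bernstein-type theorem for spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erde, Gollin, Jo\'o, Knappe and Pitz proved that, for every infinite cardinal~$\lambda$, a graph that contains $\lambda$ edge-disjoint spanning trees and is covered by $\lambda$ spanning trees can be partitioned into $\lambda$ spanning trees. We give a proof of a few lines, in which the trees are chosen one at a time and never altered. It applies equally to the bases of an arbitrary matroid. A separate short argument deals with finite~$\lambda$.
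\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $G=(V,E)$ is a loopless graph of any cardinality, possibly with parallel edges. We identify forests and spanning trees of~$G$ with their edge sets. For a cardinal~$\lambda$, a family $(T_i \colon i<\lambda)$ of spanning trees of~$G$ is a \emph{$\lambda$-packing} if its members are pairwise disjoint, a \emph{$\lambda$-covering} if their union is~$E$, and a \emph{$\lambda$-decomposition} if it is both.

This note gives a short, self-contained proof of the following theorem.

\begin{thm}[Erde, Gollin, Jo\'o, Knappe and Pitz {\cite[Theorem~1.1]{trees}}]\label{t:main}
For every infinite cardinal~$\lambda$, a graph has a $\lambda$-decomposition if and only if it has a $\lambda$-packing and a $\lambda$-covering.
\end{thm}

The original proof has two parts. First, a theorem of Erd\H{o}s and Hajnal~\cite{EH}, reproved in~\cite{trees} by means of a chain of closed vertex sets, turns the covering into a well-ordering of~$V$ in which each vertex sends at most $\lambda$ edges to its predecessors. Guided by this ordering, the uncovered edges are then exchanged into the packing one by one. A tree may be altered infinitely often, so an argument about bonds is needed to show that it is still connected at limit stages.

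Two later proofs go through matroids, and include finite~$\lambda$. In~\cite{bases}, the same five authors extend the theorem to families of finitary and cofinitary matroids, using augmenting paths, tight sets and a reduction to countable ground sets. The shortest proof that we know of is due to Jo\'o~\cite[Sections~3 and~4]{Joo}, who extends a theorem of Kundu and Lawler~\cite{KL} to infinite matroids. It is again a transfinite exchange process, with the limit stages controlled by a well-ordering of the finite sets of edges.

Our proof makes no exchanges, and so has nothing to check at limit stages. We list the covering so that each of its trees recurs unboundedly often, and build the $i$th tree of the decomposition once and for all from the $i$th trees of the covering and the packing, leaving the later trees of the packing untouched. An edge that is unavailable when it first comes up in the covering simply waits for a later turn. Listing with repetitions is a standard device, which appears in~\cite[Section~2]{trees} in the construction of packings. We have not found it used to prove Theorem~\ref{t:main}.

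Section~\ref{s:proof} contains the entire proof of Theorem~\ref{t:main}. The other two sections are supplements: Section~\ref{s:finite} gives a short fixed-point proof that includes finite~$\lambda$, and Section~\ref{s:matroids} discusses matroids and an open problem.

\section{A greedy proof of the theorem}\label{s:proof}

We need just one standard fact about graphs.
\begin{equation}\label{e:extend}\tag{$*$}
\parbox{0.85\textwidth}{\emph{If $F$ is a forest in~$G$ and $P$ is a spanning tree of~$G$, then $G$ has a spanning tree~$T$ with $F\subseteq T\subseteq F\cup P$.}}
\end{equation}
Indeed, Zorn's lemma gives a maximal forest~$T$ with $F\subseteq T\subseteq F\cup P$. By maximality it connects the two ends of every edge of~$P$, so it is a spanning tree.

\begin{proof}[Proof of Theorem~\ref{t:main}]
A decomposition is both a packing and a covering. Conversely, let $(P_i\colon i<\lambda)$ be a $\lambda$-packing and $(C_i\colon i<\lambda)$ a $\lambda$-covering. Since $\lambda\cdot\lambda=\lambda$, we may assume that each tree of the covering is listed $\lambda$ times. Then every edge lies in~$C_i$ for arbitrarily large $i<\lambda$.

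Recursively for $i<\lambda$, consider the forest
\[
F_i := C_i\setminus\Bigl(\,\bigcup_{j<i}T_j\;\cup\;\bigcup_{j>i}P_j\Bigr),
\]
and use~\eqref{e:extend} to choose a spanning tree~$T_i$ with $F_i\subseteq T_i\subseteq F_i\cup P_i$.

\emph{The trees $T_i$ are disjoint.} Let $j<i$. The tree~$T_j$ avoids~$F_i$ by the definition of~$F_i$, and it avoids~$P_i$ because both $F_j$ and~$P_j$ do. Hence it avoids $T_i\subseteq F_i\cup P_i$.

\emph{The trees $T_i$ cover~$E$.} An edge~$e$ lies in at most one~$P_j$, so we can choose~$i$ with $e\in C_i$ so large that $e\notin\bigcup_{j>i}P_j$. Then either $e\in T_j$ for some $j<i$, or $e\in F_i\subseteq T_i$.
\end{proof}

\section{Finitely many trees}\label{s:finite}

A finite list leaves no room for repetitions, so finite~$\lambda$ needs a different argument. This case was left open in~\cite{trees} and settled in~\cite{bases}. The proof below is modelled on the classical derivation of the Cantor-Bernstein theorem from the Knaster-Tarski fixed-point theorem~\cite{Tarski}. The idea of combining that theorem with the greedy algorithm in an ordered matroid comes from Fleiner's work on stable matchings and matroid kernels~\cite{Fleiner}, and the rule of discarding the largest edge of a cycle is the one used in~\cite{trees,Joo}.

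\begin{thm}[{\cite[Corollary~1.3]{bases}}]\label{t:all}
For every cardinal~$\lambda$, finite or infinite, a graph with a $\lambda$-packing and a $\lambda$-covering has a $\lambda$-decomposition.
\end{thm}

\begin{proof}
Let $(P_i\colon i<\lambda)$ be a $\lambda$-packing. By keeping each edge in only one tree of the covering, we partition~$E$ into forests $(C_i\colon i<\lambda)$, some of which may be empty. Fix a well-ordering~$\prec$ of~$E$. Given $X\subseteq E$, call an edge $e\in P_i$ \emph{$X$-redundant} if its ends are joined by a path in
\[
(C_i\cap X)\cup\{f\in P_i\colon f\prec e\}.
\]
Let $\Phi(X)$ be the set of edges that are $X$-redundant or lie in no~$P_i$.

The map~$\Phi$ preserves inclusion, so it has a fixed point. Explicitly, the union~$X$ of all sets~$Y$ with $Y\subseteq\Phi(Y)$ satisfies $X\subseteq\Phi(X)$; hence $\Phi(X)$ is itself such a set~$Y$, and $\Phi(X)=X$. Put
\[
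T_i:=(C_i\cap X)\cup(P_i\setminus X).
\]
The sets $C_i\cap X$ partition~$X$. The sets $P_i\setminus X$ partition $E\setminus X$, since $X$ contains all edges outside the packing. Thus the~$T_i$ partition~$E$.

\emph{Each $T_i$ is acyclic.} A cycle in~$T_i$ cannot lie in the forest~$C_i$, so it has a $\prec$-largest edge~$e$ in $P_i\setminus X$. The rest of the cycle shows that $e$ is $X$-redundant. Hence $e\in\Phi(X)=X$, a contradiction.

\emph{Each $(V,T_i)$ is connected.} If not, let $e$ be the $\prec$-least edge of~$P_i$ that joins two different components of $(V,T_i)$. As $e\notin T_i$, we have $e\in X=\Phi(X)$, so $e$ is $X$-redundant. But no edge of $C_i\cap X$, and no edge $f\prec e$ of~$P_i$, joins two different components. So a path of such edges cannot join the ends of~$e$, a contradiction.
\end{proof}

\section{Matroids and an open problem}\label{s:matroids}

Statement~\eqref{e:extend} holds in every matroid in the sense of Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{axioms}, with independent sets for forests and bases for spanning trees. Indeed, their maximality axiom provides a maximal independent set~$T$ with $F\subseteq T\subseteq F\cup P$. If $T$ were not a base, their augmentation axiom would allow us to add an element of $P\setminus T$ to it. Apart from~\eqref{e:extend}, the proof of Theorem~\ref{t:main} uses only that subsets of spanning trees are forests, so it also gives the following.

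\begin{cor}\label{c:matroid}
Let $M$ be any matroid and $\lambda$ an infinite cardinal. If $M$ has $\lambda$ pairwise disjoint bases and its ground set is a union of $\lambda$ bases, then its ground set can be partitioned into $\lambda$ bases. \qed
\end{cor}

The results of~\cite{bases,Joo} allow a different matroid for each index, but require the matroids to be finitary or cofinitary, or direct sums of such matroids. Corollary~\ref{c:matroid} concerns a single matroid and needs no such assumption. It does need $\lambda$ to be infinite: under the Continuum Hypothesis, there is a countable matroid for which the statement fails with $\lambda=2$, see~\cite[Theorem~1.5]{bases}.

It is asked in~\cite{bases} whether the results there extend to \emph{tame} matroids, those in which every circuit meets every cocircuit in a finite set. For a single tame matroid, Corollary~\ref{c:matroid} leaves only the case of finite~$\lambda$. The argument of Section~\ref{s:finite} does not settle this case, since an infinite circuit need not have a largest element.

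\end{document}
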